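\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Reals}{\mathbb R}
\newcommand{\cX}{\mathsf X}
\newcommand{\En}{\mathcal E}
\newcommand{\gw}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\Track}{\mathsf{Track}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}
\title{Feedback, Gaussian Width and Regret $n^{25/18}\sqrt T$\\ in Convex Programming with Noisy Function Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
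We consider the minimization of a convex Lipschitz function of $n$ variables by an algorithm that observes only noisy function values and pays for the suboptimality of each of its $T$ queries. The published bounds place the minimax regret between $n^{4/3}\sqrt T$ and $n^{3/2}\sqrt T$. We prove an upper bound of $n^{25/18}\sqrt T$, up to logarithmic factors and an additive polynomial in $n$. This reduces the gap from $n^{1/6}$ to $n^{1/18}$, though it does not close it. The algorithm takes most of its information from a sublevel set well above the target accuracy, where the signal-to-noise ratio is high. It puts this set in a position of small Gaussian width, and then follows a perturbed center of the set as cutting planes are added. Every cut either lowers a potential controlled by the width or yields a long descent step, so only about $n^{1/3}$ cuts have to be computed near the optimum. The same dimension dependence holds for anytime algorithms, whose current query is also their current solution.
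\end{abstract}

\section{Introduction}

When a system is tuned while it operates, the only way to learn the cost of a setting is to try it. If the cost is convex, this leads to the program
\[
\min\{f(x):x\in\cX\},\qquad \cX\subset\Reals^n,
\]
in which $f$ is accessible only through noisy values and every query is charged its suboptimality. The total charge is called the \emph{regret}, and the problem is known as stochastic bandit convex optimization.

The study of oracle complexity goes back to Nemirovski and Yudin \cite{NY}. Raginsky and Rakhlin \cite{RR} approached it through Shannon information and feedback. They paid particular attention to algorithms whose queries must themselves approach the optimum, and showed that such algorithms often face diminishing returns, because good queries carry little information. With a value oracle this conflict is severe, and the main open question is how its cost grows with the dimension.

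Flaxman, Kalai and McMahan \cite{FKM} obtained regret of order $T^{3/4}$, and Agarwal \emph{et al.}~\cite{AFHKR} reached $\mathrm{poly}(n)\sqrt T$. The best published upper bound is $n^{3/2}\sqrt T$ up to logarithms, due to Lattimore and Gy\"orgy \cite{LG} and Fokkema \emph{et al.}~\cite{FHLM}. Bakhtiari \emph{et al.}~\cite{BJLR} recently extended it to adversarial losses, for which it is the rate conjectured in \cite{BLE}. In the other direction, the bound $n\sqrt T$ for linear functions \cite{DHK} stood until Rajaraman and Han \cite{RH} proved a lower bound of order $n^{4/3}\sqrt T$ on the Euclidean ball for $T\ge n^{10/3}$. In this paper we lower the upper exponent from $27/18$ to $25/18$; the lower exponent is $24/18$.

Several ingredients come from earlier work. Balancing exploration at a high function value against optimization at a low one is how \cite{RH} analyze their hard family. Our outer iteration is an accelerated level method in the spirit of Lan \cite{Lan}. Our center is a regularized Steiner point. The principle that such a point moves only when the mean width drops underlies convex body chasing \cite{BKLLS}, and the associated smoothing is familiar from online learning \cite{ALST}. The existence of the position we compute is the $MM^*$ estimate for non-symmetric bodies \cite{BK,Biz,PP}, and we use the martingale comparison found in \cite{EL,PP}. We also borrow the Langevin analysis of \cite{DMM}, control variates as in \cite{JZ}, and the two-trajectory argument of \cite{JGNKJ}. What we add is a way to compute the position and track the center from noisy values, each for the price of about $n$ Langevin samples, and the resulting bound on the number of cuts.

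\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $B^n_2$ for the unit ball. For $\Sigma\succ0$, let $|v|_\Sigma=\|\Sigma^{-1/2}v\|$. The letters $Z,Z',\dots$ denote independent standard Gaussian vectors. The Gaussian width of a set is $\gw(K)=\E\sup_{x\in K}\ip Zx$. It satisfies $\gw(AK)\le\gw(A'K)$ when $A^\top A\preceq A'^\top A'$, and $\operatorname{diam}K\le3\gw(K)$. For a random vector, $\Var X=\tr\Cov X$. Differential entropy is $h(\cdot)$, divergence is $D(\cdot\|\cdot)$, and $W_2$ is the Wasserstein distance. A bar denotes an average over an iteration index $j$. The letters $C,c$ denote positive absolute constants that may change between occurrences.

\section{Regret, anytime algorithms and preview of the results}

\subsection{Formal definitions}

Let $\cX$ be compact and convex, with $n^{-1}B^n_2\subseteq\cX\subseteq B^n_2$. Let $\mathcal F$ be the class of convex $1$-Lipschitz functions $f:\cX\to[-1,1]$. We write $f^*$ for the minimum of $f$ and $x^*$ for a minimizer. At time $t$, a randomized algorithm picks $X_t\in\cX$ as a function of the past and receives $Y_t=f(X_t)+\xi_t$, where the $\xi_t$ are independent $\mathcal N(0,1)$ variables.

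\begin{definition}
The \emph{minimax regret} is $\mathfrak R_T=\inf\sup_{f\in\mathcal F}\E\sum_{t\le T}(f(X_t)-f^*)$, where the infimum is over algorithms.
\end{definition}

\begin{theorem}\label{thm:main}
For every $n$, every such $\cX$ and every $T\ge2$,
\[
\mathfrak R_T\le C\log^C(nT)\,\big(n^{25/18}\sqrt T+n^C\big).
\]
\end{theorem}

The anytime algorithms of \cite{RR} are judged by their current query. With randomization, the same exponent applies to them.

\begin{corollary}
There is an algorithm such that, for all $f\in\mathcal F$ and $t\ge2$,
\[
\E f(X_t)-f^*\le C\log^C(nt)\,\big(n^{25/18}t^{-1/2}+n^Ct^{-1}\big).
\]
\end{corollary}

\begin{proof}
Let epoch $j$ have length $2^{j+1}$. In it, run the algorithm for horizon $2^j$ after a delay uniform on $\{1,\dots,2^j\}$. At all other times, query the average of the queries of the previous run. At any fixed time in the epoch, the expected error is at most the sum of the per-query regrets of these two runs.
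\end{proof}

\subsection{Conventions and reduction to one stage}

Fix $T$ and let $\ell=\lceil C_0\log(nT)\rceil$, where $C_0$ is large compared with all other constants. We write $a\lesssim b$ for $a\le\ell^Cb$. Taking the product of $\cX$ with a unit ball, we may assume that $n$ exceeds any fixed power of $\ell$. This costs only logarithmic factors, and leaves $\cX\subseteq2B^n_2$.

\begin{proposition}\label{prop:stage}
Let $1/T\le\eps\le1$, and let $x_0\in\cX$ satisfy $f(x_0)-f^*\le2\eps$. There is a procedure that, with probability at least $1-T^{-2}$, returns an $\eps$-minimizer after queries satisfying
\[
\sum_t\big(f(X_t)-f^*+\eps\big)\lesssim n^{25/9}/\eps+n^C .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:stage} with $\eps=1,1/2,\dots$ until $\eps\le n^{25/18}/\sqrt T$. Then query the last output until time $T$. Failures contribute $O(1)$ to the expected regret.
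\end{proof}

The rest of the paper proves Proposition~\ref{prop:stage}. We call the sum in its statement the \emph{cost}.

\subsection{Where the exponent comes from}

Let $\Lambda$ be of order $\kappa\eps$. At cost $n^3/\Lambda$ we find coordinates in which a standard Gaussian fits in the sublevel set at height $\Lambda$. The same Gaussian, shrunk by $\kappa$, is safe to use at height $\eps$. With it, one cutting plane costs $\kappa^2n^2/\eps$.

The difficulty is that the minimizer may lie at distance $n$, far outside the Gaussian's radius $\sqrt n$. The usual bound for accelerated methods then calls for $\sqrt n$ cuts. We show that $n^{1/3}$ suffice, at a further cost of $n^3/\Lambda$. The total is $(n^3/\kappa+\kappa^2n^{7/3})/\eps$, so we set
\[
\kappa=n^{2/9},\qquad\Lambda=\kappa\eps/40 .
\]

\section{Setting the stage: sampling with a noisy oracle}

\subsection{Extension, guards and tests}

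We extend $f$ to $\Reals^n$ as in \cite{FHLM}. Let $\pi(x)=\min\{t\ge1:x\in t\cX\}$ and
\[
\tilde f(x)=\pi(x)f(x/\pi(x))+4(\pi(x)-1),\qquad u=\tilde f-f^* .
\]
The function $tf(x/t)+4(t-1)$ is jointly convex and increasing in $t$. Hence $u$ is convex. It is also $Cn$-Lipschitz, and $u(x)\ge f(x/\pi)-f^*+3(\pi-1)$. Put
\[
F_\Sigma(x)=\E u(x+\Sigma^{1/2}Z),\qquad K_\theta=\{u\le\theta\}.
\]
Then $F_\Sigma\ge u$, and $F_\Sigma$ increases with $\Sigma$.

Averaging $\lceil\pi\rceil$ queries at $x/\pi$ and adding artificial noise, we can observe $\tilde f(x)$ plus two independent centered Gaussians, of variances $1$ and $\pi-1\le u(x)$. This \emph{evaluation} costs at most $3u(x)+2\eps$.

By querying $x_0$, we first find a number $f_0\in[f^*-4\eps,f^*-\eps]$, with failure probability $e^{-\ell}$. To \emph{guard} a subroutine with budget $L\ge\ell/\eps$ is to interrupt it once the sum of $Y_t-f_0$ over its queries exceeds $8L$. Except with probability $2e^{-\ell}$, we have $|\sum_{t\le N}\xi_t|\le N\eps/2+\ell/\eps$ for all $N$. In that case the guarded subroutine costs at most $CL$, and it is not interrupted if its full run would cost at most $L$.

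An event is \emph{negligible} if its probability is at most $n^{-20}$. Fewer than $n^{10}$ such events will be considered. For $\theta\ge\Lambda$, a \emph{test} of $u(y)\le\theta$ uses repeated evaluations and $f_0$. Outside a negligible event, it passes if $u(y)\le\theta/2$ and fails if $u(y)>\theta$.

\subsection{Three lemmas}

We use the following standard facts about $X$ with density proportional to $e^{-U}$, where $U$ is $\lambda$-strongly convex.
\begin{itemize}
\item[(F1)] $\Cov X\preceq I/\lambda$, and $W_2^2(\nu,X)\le2D(\nu\|X)/\lambda$ for every law $\nu$ \cite{BGL}.
\item[(F2)] $\E\varphi(X-\E X)\le\E\varphi(Z/\sqrt\lambda)$ for convex $\varphi$ \cite{Har}.
\item[(F3)] $U(X)\le\min U+4n$ except with probability $e^{-n}$, since $\E e^{(U(X)-\min U)/2}\le2^n$.
\item[(F4)] If $X'$ corresponds to $U-\ip v\cdot$, there is a coupling with $\|X-X'\|\le\|v\|/\lambda$. It is obtained by driving both Langevin diffusions with the same noise.
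\end{itemize}

The next three lemmas are proved in Appendix~\ref{app:misc}. In the first, the oracle noise serves as the thermal noise of a Langevin chain.

\begin{lemma}\label{lm:sample}
Let $U=\beta F_\Sigma+V$, where $\beta\le e^\ell$ and $V$ is known and $\lambda$-strongly convex for $|\cdot|_\Sigma$. Let $y^\circ$ minimize $U$, and let $y_0$ be a known point. Suppose that
\[
\|\Sigma\|,\quad\lambda^{\pm1},\quad\sup_y\frac{\|\Sigma^{1/2}\nabla V(y)\|}{1+|y-y_0|_\Sigma},\quad\min_y\{\beta F_\Sigma(y)+|y-y_0|_\Sigma\}
\]
are at most $n^C$. Then we can draw from the density proportional to $e^{-U}$, up to negligible total variation, with $\lesssim(\beta^2+n^{C'})/\lambda$ evaluations. A uniformly chosen evaluation point is distributed as $\tilde y+\Sigma^{1/2}Z$, where
\[
\E U(\tilde y)\le U(y^\circ)+C\big(n+\lambda|y_0-y^\circ|_\Sigma^2\big).
\]
\end{lemma}

The polynomial bounds will be evident in each application, outside negligible events. We treat the samples as exact.

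\begin{lemma}\label{lm:sgd}
Let $\Gamma$ be convex on a ball $\mathcal B$ of radius $D$, and let $0<\theta\le V$. Suppose that gradient estimates have bias at most $c\theta/D$ and second moment at most $C(V+\Gamma(a)-\min_{\mathcal B}\Gamma)$. Then $O(1+D^2V/\theta^2)$ projected stochastic gradient steps give iterates $a_j$ with
\[
\E\Reg\le\theta,\qquad\Reg:=\max_{b\in\mathcal B}\ov{\ip{\nabla\Gamma(a_j)}{a_j-b}}\ \ge\ \ov{\Gamma(a_j)}-\min_{\mathcal B}\Gamma .
\]
\end{lemma}

The third lemma says that a Lipschitz image of a Gaussian dominates its own linear part, up to a second-order error.

\begin{lemma}\label{lm:order}
Let $\Theta:\Reals^n\to\Reals^n$ have a symmetric Jacobian with $0\preceq\nabla\Theta\preceq I$, and let $J=\E\nabla\Theta(Z)$. For $t\le1/2$ and every convex $L$-Lipschitz $\varphi$,
\[
\E\varphi\big(\E\Theta(Z)+\sqrt{t/2}\,JZ\big)\le\E\varphi\big(\Theta(Z)+5t\sqrt\ell\,Z'\big)+Le^{-4\ell}.
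\]
\end{lemma}

\section{Rounding a sublevel set}

\begin{proposition}\label{prop:round}
With probability at least $0.9$, and at cost $\lesssim n^3/\Lambda+n^C$, we can find affine coordinates in which
\begin{equation}\label{eq:round}
\E u(2Z)\le\Lambda,\qquad\gw(K_\Lambda)\le n\ell^5 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that in some coordinates $\E u(Z)\le\theta$ and $\gw(K)\le w$, where $K=K_\theta$. We will find coordinates in which the same holds for $\theta/2$ and $w/2+Cn\ell^4$. This halving fails with probability at most $\ell^{-2}$, and its expected cost is $\lesssim(n+w^2/n)(n^2/\theta+n^C)$.

This suffices. Start from $\theta=2^i\Lambda\in[n^4,2n^4]$, with the original coordinates measured in units of $\theta n^{-2}$, so that $w=n^{5/2}$ works. Once $\theta\le n$ we have $w\le Cn\ell^4$. On reaching $\theta=\Lambda$, halve the unit of length. Markov's inequality bounds the total cost.

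\emph{Construction.} Let $E_0=n\ell^2$ and $H=(E_0/\theta)F_{I/256}$. Put $K'=\frac{15}{16}K$. By convexity, $H\le E_0$ on $K'$ and $H(\frac{15}{16}x^*)\le E_0/16$. Define
\[
M(\psi)=-\log\E e^{-H(\psi+\ell Z)},
\]
and let $\chi(\psi)$ be the mean of the density proportional to $\exp(-H(y)-\|y-\psi\|^2/2\ell^2)$. Then $M$ is convex, $\nabla M(\psi)=(\psi-\chi(\psi))/\ell^2$, and $0\preceq\nabla\chi\preceq I$. The Gibbs variational principle gives
\begin{equation}\label{eq:M}
H(\chi(\psi))\le M(\psi)\le\min_y\big\{H(y)+\|y-\psi\|^2/2\ell^2\big\}+Cn\ell ,
\end{equation}
where the upper bound uses the trial law $\mathcal N(y,e^{-4\ell}I)$.

Apply Lemma~\ref{lm:sgd} to $\Gamma(a)=\E M(a+\ell Z)$ on the ball of radius $3w$ about $0$, which contains $K$. One sample from Lemma~\ref{lm:sample} gives an unbiased gradient with second moment at most $2\Gamma(a)+n$. After $\lesssim w^2/n$ steps, $\Reg\le E_0/16$ except with probability $\ell^{-3}$. Then $\ov{\Gamma(a_j)}\le3E_0/16$. Set
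\[
\bar\chi(z)=\ov{\chi(a_j+\ell z)},\qquad J=\E\,\ov{\nabla\chi(a_j+\ell Z)} .
\]
Draw $\lesssim n+w^2/n$ further pairs of samples, using every $j$ equally often. Since $\ell^2\nabla\chi$ is the covariance of a sample, these estimate $\E\bar\chi(Z)$ and $J$ to within $1/\ell$ in norm, except with probability $\ell^{-3}$. Call the estimates $\hat c$ and $\hat J$, with $0\preceq\hat J\preceq I$. The new coordinates are $A^{-1}(x-\hat c)$, where
\[
A=I/64+16\hat J .
\]
By Lemma~\ref{lm:sample} and \eqref{eq:M}, the evaluations cost $O(\theta)$ on average. This gives the stated cost.

\emph{The new Gaussian fits.} Apply Lemma~\ref{lm:order} with $\Theta=\bar\chi/\ell$ and $\varphi(x)=F_{I/512}(\ell x)$, choosing $t$ so that $5t\ell^{3/2}=512^{-1/2}$. By \eqref{eq:M} and Jensen's inequality, the main term on the right is at most $3\theta/16$. The left side is the mean of $u$ under a Gaussian with center $\E\bar\chi(Z)$ and covariance $I/512+c\sqrt\ell J^2\succeq A^2$. Reduce this covariance to $A^2$ and move the center to $\hat c$. The move changes the density by at most a factor $2$ outside a set of measure $e^{-c\ell^2}$. Hence $\E u(\hat c+AZ)\le\theta/2$.

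\emph{The new width is small.} Let $g(z)=\ov{\nabla M(a_j+\ell z)}$. For $y\in K'$, convexity and $0\le M(y)\le2E_0$ give $\ip{\nabla M(\psi)}y\le2E_0+\ip{\nabla M(\psi)}\psi$. Gaussian integration by parts then yields
\[
\E\sup_{y\in K'}\ip{g(Z)-\E g(Z)}y\le2E_0+n+\Reg\le3E_0 .
\]
Apply Lemma~\ref{lm:order} to $\Theta=\ell(g-\E g(Z))$, with $t=\ell^{-2}$ and $\varphi$ the support function of $K'$. The mean Jacobian is $I-J$, so
\[
\gw((I-J)K)\le Cn\ell^4+Cw/\sqrt\ell .
\]
Comparing eigenvalues, $A^{-1}\preceq128(I-\hat J)+I/8$, and these matrices commute. Therefore $\gw(A^{-1}K)\le w/2+Cn\ell^4$.
\end{proof}

\section{Tracking the center of a shrinking set}\label{sec:track}

From now on we use the coordinates of \eqref{eq:round} and write $K=K_\Lambda$. The parameters are
\begin{gather*}
\En=n\ell^7,\qquad\beta=\En/\Lambda,\qquad\rho=n^{2/3},\qquad R=\ell^{10},\qquad Q=\ell^{20},\\
\eta=\ell^{-4},\qquad\gamma=\ell^{-5},\qquad\delta=\ell^{-12}.
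\end{gather*}
Let $m_0$ be the least power of two above $\ell^{14}n^{1/3}$. For $m\le m_0$ put $\eta_m=\eta/2+6\gamma\log_2m$, which lies in $[\eta/2,\eta]$.

\subsection{A potential function}

A \emph{state} is a pair $(H,B)$, where
\[
H(y)=\beta F_\Sigma(y)+\sum_i\max\{0,L_i(y)\},\qquad\Sigma=(\rho^2B^\top B)^{-1},
\]
and the $L_i$ are known affine functions, called \emph{cuts}. Initially $B=I/\rho$ and there are no cuts. Write $\|v\|_B=\|Bv\|=|v|_\Sigma/\rho$. Derivatives are always taken in the \emph{local coordinates} $By$.

A state changes in two ways. We may add a cut. We may also \emph{stretch} along finitely many \emph{chords} $(p^+,p^-)$, by setting
\begin{equation}\label{eq:stretch}
d=B(p^+-p^-)/\delta,\qquad W=\sum dd^\top,\qquad B\leftarrow(I+W)^{-1/2}B .
\end{equation}
This adds $(p^+-p^-)(p^+-p^-)^\top/(\rho\delta)^2$ to $\Sigma$ for each chord. All chords will satisfy
\begin{equation}\label{eq:chord}
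\|d\|\le2,\qquad u(p^\pm)\le\ell^9\Lambda ,
\end{equation}
and there will be at most $\ell^{30}m_0$ of them. In particular $I\preceq\Sigma\preceq n^CI$.

More generally, call $(H',B')$ \emph{later} than $(H,B)$ if $H'\ge H$ is a finite convex function and $\|B'B^{-1}\|\le1$. Both moves produce later states.

For a joint law of a standard Gaussian $Z$ and a random point $X$, define
\[
\Val(Z,X)=\E\ip Z{BX}-\tfrac12\Var(BX)-\tfrac1\rho\big[\E H(X)-h(\rho BX|Z)\big],
\]
and
\[
\hat G(b)=\sup_{\E X=b}\Val(Z,X),\qquad G(a)=\sup_b\big\{\hat G(b)-\tfrac12\|b-a\|_B^2\big\},\qquad\Psi=\max\hat G=\max G .
\]
By the Gibbs variational principle, $G(a)$ is attained when $X$ given $Z=z$ has density proportional to $e^{-U_z}$, where
\[
U_z(y)=H(y)-\rho\ip z{B(y-a)}+\tfrac\rho2\|y-a\|_B^2 .
\]
We call this $X$ a \emph{sample at $a$}. Put $b(a)=\E X$ and $J(a)=\E[BXZ^\top]$. A maximizer $a^*$ of $G$ satisfies $b(a^*)=a^*$, and it is the center we wish to track. Write $J^*=J(a^*)$.

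\begin{lemma}\label{lm:pot}
\begin{itemize}
\item[(a)] $G$ is concave, $\nabla G(a)=B(b(a)-a)$, and $\nabla^2G=J-I$, where $0\preceq J\preceq I$. Also $\|J(a)-J(a')\|_F\le\|a-a'\|_B$.
\item[(b)] $\|J(a)-J^*\|_F^2\le2(\Psi-G(a))$.
\item[(c)] Passing to a later state does not increase $\hat G$ at any point.
\item[(d)] $\Psi\le2\En/\rho$. Let $L\ge\En/\rho$. If $\hat G(b)\ge-L$, then $H(b)\le C\rho L$. If $G(a)\ge-L$, then $\E\|X-a\|_B^2+\tr J(a)\le CL$.
\item[(e)] In the states reached by the algorithm, $\hat G(y)\ge-(H(y)+\En)/\rho$. If $G(a)\ge-L$ with $L\ge\En/\rho$, a sample at $a$ has expected cost $\lesssim(\rho\beta^2+n^C)\rho L/\beta$.
\item[(f)] Suppose that $\Psi\ge-2\En/\rho$, and that $(H',B')$ arises from $(H,B)$ by cuts and $N$ chords. Let $X$ and $X'$ be samples at $a$ and $a'$ in the two states, drawn with the same $Z$. Then
\[
\Var\big(B'(X'-X)\big)\le C\big(1+N+2\Psi-G(a)-G'(a')\big).
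\]
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:misc}. By (d), the potential has a range of only about $n^{1/3}$. A cut that forces the center to move should therefore use up part of this range. The exception is a move in a direction where $G$ is nearly flat, that is, where $J$ is close to $I$. Stretching removes such directions.

\subsection{The procedure}

The recursive procedure $\Track(m)$, for $m$ a power of two, receives two points $a_0$ and $\hat b$. It stores the state in which it was called. Let $\hat G_0$ and $\Psi_0$ refer to that state.

\begin{definition}
The call is \emph{valid} if $\Psi_0\ge-2\En/\rho$ and the following hold when it starts.
\begin{itemize}
\item[(V1)] $G(a_0)\ge\Psi_0-m$ and $\|\hat b-b(a_0)\|_B\le\ell^{-25}(1+\log_2(m_0/m))$.
\item[(V2)] The set $S=\{\hat G_0\ge\Psi_0-2m\}$ lies in the ball $\mathcal B=\{a:\|a-\hat b\|_B\le Rm\}$.
\item[(V3)] In every later state with $\Psi\ge\Psi_0-m$, at most $Qm$ eigenvalues of $J^*$ are $\ge1-\eta_m$.
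\end{itemize}
The call is \emph{live} as long as $\Psi\ge\max\{\Psi_0-m,-2\En/\rho\}$.
\end{definition}

The algorithm does not know whether a call is valid or live, and it follows the same schedule in all cases. The ball $\mathcal B$ is always taken in the current norm, so it only grows. There are two subroutines.

\emph{Ascent.} Estimate $b(a)$ by $\hat b+X-X_0$, where $X$ is a current sample at $a$, and $X_0$ is a sample at $a_0$ in the stored state with the same $Z$. Use this estimate in Lemma~\ref{lm:sgd} for $-G$ on $\mathcal B$, with $V=\ell^{30}m$ and $\theta=\ell^{-10}m$. This takes $\lesssim m$ samples. Put $\bar J=\ov{J(a_j)}$.

A call will add at most $\ell^{30}m$ chords. In a valid live call, (V1) and Lemma~\ref{lm:pot}(a),(f) therefore verify the hypotheses of Lemma~\ref{lm:sgd}, and $a^*\in S\subseteq\mathcal B$. So, except with probability $2\ell^{-10}$,
\begin{equation}\label{eq:asc}
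\Psi-\ov{G(a_j)}\le\max_{b\in\mathcal B}\ov{\ip{\nabla G(a_j)}{B(b-a_j)}}\le m/2,\qquad\|\bar J-J^*\|_F^2\le m .
\end{equation}

\emph{Search.} For $W\succeq0$, write $\tilde W=I-(I+W)^{-1}$. The next lemma is proved in Appendix~\ref{app:power}.

\begin{lemma}\label{lm:search}
Given $W$ and the iterates of an ascent, there is a subroutine that uses $\lesssim1$ samples and either stops or returns a chord. Outside a negligible event, a returned chord satisfies \eqref{eq:chord}. If moreover the call is live and \eqref{eq:asc} holds, then:
\begin{itemize}
\item[(i)] if it stops, $I-\bar J+\tilde W\succeq(\eta_m-3\gamma)I$;
\item[(ii)] otherwise $\|d-v\|\le2\sqrt\eta$ for a unit vector $v$ with $v^\top(I-\bar J+\tilde W)v\le\eta_m-2\gamma$.
\end{itemize}
\end{lemma}

For $m\ge2$, $\Track(m)$ does the following twice.
\begin{enumerate}
\item Perform $\ell^7$ \emph{rounds}. In each round, run an ascent and set $W=0$. Search repeatedly, adding $dd^\top$ to $W$ for each chord, until the search stops or $25\ell Qm$ chords are found. Then stretch as in \eqref{eq:stretch}.
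\item Run one more ascent and let $a_0'=\ov{a_j}$. Average $\ell^{90}m$ estimates of $b(a_0')$, and project the result on $\mathcal B$ to get $\hat b'$.
\item Call $\Track(m/2)$ with $a_0'$ and $\hat b'$.
\end{enumerate}
Steps 1 and 2 are guarded with budget $\ell^Cm(\rho n^2/\Lambda+n^C)$. If they are interrupted, Step 3 is skipped. Including subcalls, at most $\ell^{30}m$ chords are added.

$\Track(1)$ passes $\hat b$ to the outer method of Section~\ref{sec:outer}, receives a cut $L$, and adds it to $H$. It then draws $y$ from the density proportional to
\begin{equation}\label{eq:clean}
\exp\big(-H(y)-\En R^{-2}\|y-\hat b\|_B^2\big).
\end{equation}
It \emph{accepts} $y$ if
\begin{equation}\label{eq:accept}
L(y)\le\sqrt\ell\,\En,\qquad\|y-\hat b\|_B\le\ell^{1/4}R,\qquad u(y)\le\sqrt\ell\,\Lambda ,
\end{equation}
where the last condition is tested. The draw and the test are guarded with the budget above for $m=1$.

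\subsection{The progress bound}

The \emph{progress} of a call is the decrease of $\Psi$ during the call plus the number of accepted points. We declare it infinite if $\Psi$ falls below $-2\En/\rho$ or a negligible event occurs. Thus a call that ceases to be live has progress at least $m$.

\begin{lemma}\label{lm:valid}
In a valid call, each execution of Steps 1 and 2 has the following outcome with conditional probability at least $1-1/\ell$: either the call has ceased to be live, or Step 3 makes a valid call.
\end{lemma}

\begin{proof}
Assume that the call stays live and that \eqref{eq:asc} holds for every ascent. By Lemma~\ref{lm:pot}(e), the $\lesssim m$ samples have average expected cost $\lesssim\rho n^2/\Lambda+n^C$. Hence an interruption has probability at most $\ell^{-2}$. Condition (V1) for the new call follows from \eqref{eq:asc}, Lemma~\ref{lm:pot}(f) and Chebyshev's inequality. It remains to prove (V2) and (V3). We index the rounds by $i$.

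\emph{Step A: every round ends with the search stopping.} Let $\Pi$ project on the eigenvectors of $I-\bar J$ with eigenvalue at most $\eta_m-\gamma$. By (V3), \eqref{eq:asc} and the Hoffman--Wielandt inequality, $\tr\Pi\le Qm+m/\gamma^2\le2Qm$.

For a returned chord, Lemma~\ref{lm:search}(ii) gives $\|\Pi v\|^2\ge\gamma/\eta=1/\ell$ and $\|\tilde Wv\|\le\sqrt\eta$. So $e=(I+W)^{-1}d$ is within $3\sqrt\eta$ of $v$. Adding the chord increases $\tilde W$ by $ee^\top/(1+d^\top e)$, and hence increases $\tr(\Pi\tilde W)$ by at least $1/(12\ell)$. This trace is at most $2Qm$, so the cap on chords is not reached. Consequently
\begin{equation}\label{eq:cert}
I-\bar J_i+\tilde W_i\succeq(\eta_m-3\gamma)I\quad\text{in every round }i .
\end{equation}

\emph{Step B: condition (V2).} Let $S'$ be the set in (V2) for the new call. By Lemma~\ref{lm:pot}(c) and liveness, $S'\subseteq S$, and $G_i\ge\hat G_i\ge\Psi_0-2m$ on $S'$. Fix a round and $b\in S'$. Put
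\[
v=B(b-a_j),\qquad q=v^\top(I-J(a_j))v/\|v\|^2,\qquad e_j=2m+\ip{\nabla G(a_j)}v .
\]
Then $e_j\ge0$ by concavity, and $\ov{e_j}\le3m$ by \eqref{eq:asc}. If $\|v\|\ge2$, Taylor's formula and Lemma~\ref{lm:pot}(a) give
\[
e_j\ge\|v\|^2\int_0^{q/\|v\|}(1-t)(q-t\|v\|)\,dt\ge\|v\|q^2/4 .
\]
In all cases, then, $q\|v\|^2\le4+2(2Rm)^{3/2}\sqrt{e_j}$. Averaging over $j$ shows that, for $b,b'\in S'$ and $z=B(b-b')$,
\[
z^\top(I-\bar J)z\le CR^{3/2}m^2 .
\]
If $\|z\|\ge Rm/4$, the right side is at most $\eta\|z\|^2/8$. Then \eqref{eq:cert} gives $z^\top\tilde Wz\ge\eta\|z\|^2/8$, so the stretch multiplies $\|z\|^2$ by at most $1-\eta/8$. After $\ell^7$ rounds, $S'$ has diameter at most $Rm/4$. It contains $b(a_0')$, and (V2) follows.

\emph{Step C: condition (V3).} Put $\eta'=\eta_{m/2}=\eta_m-6\gamma$. Suppose that a state later than all the rounds, denoted by primes, violates (V3) for the new call. Then $\Psi'\ge\Psi_0-2m$, and $J'^*$ has $r>Qm/2$ eigenvalues that are at least $1-\eta'$. Let $\Pi$ project on the span of their eigenvectors. We show that every round must have contracted a fixed fraction of the corresponding directions.

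Let $\omega_t$ be a Brownian motion in the range of $\Pi$, and put $\sigma=\ell^{-6}$. Define $a_t$ by $B'a_t=B'a'^*+\sigma\omega_t$, and consider the martingale $b_t=\E[b'(a_1)|\omega_t]$. It satisfies
\[
B'db_t=\sigma M_t\,d\omega_t,\qquad M_t=\E[J'(a_1)|\omega_t]\,\Pi .
\]
By Lemma~\ref{lm:pot}(a) and It\^o's formula,
\[
\E\|M_t-\Pi\|_F^2\le4\eta^2r,\qquad\E G'(a_1)\ge\Psi'-\tfrac12\sigma^2r(\eta'+\sigma).
\]
By Lemma~\ref{lm:pot}(c), $G_i(b_1)\ge\hat G'(b_1)\ge G'(a_1)$. Since $G_i$ is concave, for all $t\le1$,
\begin{equation}\label{eq:loss}
\Psi_i-\E G_i(b_t)\le2m+\tfrac12\sigma^2r(\eta'+\sigma).
\end{equation}
Now take $t$ uniform on $[0,1]$, and put $D_i=B_iB'^{-1}$. It\^o's formula for $G_i(b_t)$ turns \eqref{eq:loss} into
\[
\E\tr\big[(I-J_i(b_t))D_iM_tM_t^\top D_i^\top\big]\le r(\eta'+\sigma)+4m/\sigma^2 .
\]
Let $V$ be the span of the left singular vectors of $M_t$ with singular value at least $1-\sqrt\eta$. Then $\dim V\le r$ and $\E\dim V\ge(1-4\eta)r$. Let $\Pi_i$ project on $D_iV$. As $D_i$ shortens no vector,
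\[
D_iM_tM_t^\top D_i^\top\succeq(1-2\sqrt\eta)\Pi_i .
\]
By Lemma~\ref{lm:pot}(b), \eqref{eq:asc} and \eqref{eq:loss}, we also have $\E\|J_i(b_t)-\bar J_i\|_F^2\le C(m+\sigma^2r)$. Combining these estimates,
\[
\E\tr[(I-\bar J_i)\Pi_i]\le r\Big(\eta'+C\big(\eta^{3/2}+\sigma+Q^{-1}\sigma^{-2}+Q^{-1/2}\big)\Big)\le r(\eta'+\gamma).
\]
With \eqref{eq:cert}, this gives $\E\tr(\tilde W_i\Pi_i)\ge\gamma r$ in every round.

The stretch in round $i$ maps $D_iV$ onto $D_{i+1}V$, and multiplies squared volumes there by at most $\exp(-\tr\tilde W_i\Pi_i)$. Since $I\preceq\Sigma\preceq n^CI$ during the rounds, the product of these factors is at least $e^{-\ell r}$. Hence $\ell^7\gamma\le\ell$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:track}
With probability at least $3/4$, a valid call of $\Track(m_0)$ has progress at least $m_0/2$.
\end{proposition}

\begin{proof}
Let $p_m$ be the infimum of $\E\min\{\text{progress}/m,1\}$ over valid calls of $\Track(m)$.

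Suppose that $\Track(1)$ is still live after its cut.\begin{itemize}
\item The new center $a^*$ lies in $S$, so $\|a^*-\hat b\|_B\le R$.
\item By Lemma~\ref{lm:pot}(d), $H(a^*)\le C\En$.
\end{itemize}
Thus the potential in \eqref{eq:clean} has minimum at most $C\En$. By (F3) and Lemma~\ref{lm:sample}, $y$ is accepted with probability at least $1-1/\ell$. Hence $p_1\ge1-1/\ell$.

For $m\ge2$, the progress of a call is at least the sum of the progress of its two subcalls, and it is at least $m$ if the call ceases to be live. Lemma~\ref{lm:valid} therefore gives $p_m\ge p_{m/2}-1/\ell$. So $p_{m_0}\ge7/8$, and Markov's inequality finishes the proof.
\end{proof}

To start the recursion, take $a_0=0$. Let $\hat b$ be the average of $\ell^{90}m_0$ guarded samples at $0$, projected on the ball $\|\cdot\|_B\le m_0$. This call is valid with probability at least $1-1/\ell$. Indeed, $H(0)\le\En$ gives $G(0)\ge-2\En/\rho$, and (V1) and (V3) follow from Lemma~\ref{lm:pot}(d). For (V2), note that by convexity
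\begin{equation}\label{eq:gauge}
y-x^*\in(1+H(y)/\En)(K-x^*)\quad\text{for all }y .
\end{equation}
Every $b\in S$ has $H(b)\le C\rho m_0$, and so $\|b\|_B\le m_0$ by \eqref{eq:round}.

\section{The outer method}\label{sec:outer}

Set $\Delta=n\ell^8$, $\beta'=10\Delta/\eps$ and $\alpha=\ell^{-13}n^{-1/3}$. For the current $\Sigma$ and a temperature $\tau\ge1$, define
\[
\phi=\beta'F_{\Sigma/\kappa^2},\qquad\Phi_\tau(x)=-\tau\log\E\exp\big(-\phi(x+\sqrt\tau\,\Sigma^{1/2}Z)/\tau\big).
\]
The function $\Phi_\tau$ is nonnegative, convex and $1$-smooth for $|\cdot|_\Sigma$. Let $\Phi_0(x)=\min_y\{\phi(y)+|y-x|_\Sigma^2/2\}$. As in \eqref{eq:M}, for $\tau\le2n$,
\begin{equation}\label{eq:env}
\Phi_0\le\Phi_\tau\le\Phi_0+C\tau n\ell .
\end{equation}

\subsection{Cuts and steps}

The method keeps a point $x$, initially $(1-1/\kappa)x_0$. On receiving $\hat b$ from $\Track(1)$, it forms
\[
z=(x+2\alpha\hat b)/(1+\alpha).
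\]
For $\tau=1,2,4,\ldots$, up to $2n$, it makes up to $\ell$ attempts to draw $\tilde X$ from the density proportional to
\[
\exp\big(-[\phi(y)+|y-z|_\Sigma^2/2]/\tau\big).
\]
Each attempt is guarded with budget $\ell^C(\kappa^2n^2/\eps+n^C)$. The first completed attempt determines $\tau$ and the cut
\[
L(y)=\tau^{-1}\ip{\hat g}{2y-z}+\Delta,\qquad\hat g=\Sigma^{-1}(z-\tilde X).
\]
The point $\tilde X$ is stored as a candidate solution. If no attempt completes, we use $L=0$. If $\Track(1)$ accepts $y$, then
\begin{equation}\label{eq:step}
x\leftarrow z+2\alpha(y-\hat b)=x+\alpha(2y-z).
\end{equation}
The factor $2$ appears because $H$ is known to be small only halfway to the minimizer.

The point $x$ is also adjusted whenever a chord is added to $\Sigma$. Let $\mu=\ell/(\rho\delta)$, and let $q=\mu\sum(p^++p^-)$, summed over the earlier chords. Then
\begin{equation}\label{eq:adjust}
x\leftarrow(1-3\mu)x+\mu(p^++p^-+q).
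\end{equation}

\subsection{Analysis}

We first show that stretching does no harm.

\begin{lemma}\label{lm:hull}
Let $x^\star=(1-1/\kappa)x^*+2q$, with the final value of $q$. At all times,
\[
\beta F_\Sigma(x^\star/2)\le\En,\qquad\phi(x^\star)\le\Delta/2 .
\]
Moreover, all stretches together increase $\Phi_1(x)$ by at most $\Delta$.
\end{lemma}

\begin{proof}
Let $N$ be the number of chords. Then $N\mu\ell^9\lesssim n^{-1/3}$, which is much less than $1/\kappa$. Represent $\Sigma^{1/2}Z$ as
\[
Z+\sum_i\zeta_i(p_i^+-p_i^-)/(\rho\delta)
\]
with standard Gaussians $\zeta_i$. The event $\max|\zeta_i|>\ell$ contributes at most $e^{-c\ell^2}$ to the expectations below. Off this event, $q$ plus the sum is a nonnegative combination of the $p_i^\pm$ with total weight $2N\mu$.

Thus $x^\star/2+\Sigma^{1/2}Z$ is a convex combination of $x^*$, $0$, $2Z$ and the $p_i^\pm$. The weight of $x^*$ is $\frac12(1-1/\kappa)$, and the $p_i^\pm$ have total weight $2N\mu$. The same holds for $x^\star+\Sigma^{1/2}Z/\kappa$, with weights $1-1/\kappa$ and $4N\mu$. By \eqref{eq:round} and \eqref{eq:chord}, the means of $u$ at these points are at most $\Lambda$ and $2\Lambda/\kappa$. This proves the first two claims. In the same way, $F_\Sigma(q)\le2\Lambda$ at all times.

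For the last claim, let $y\mapsto y'$ be the map \eqref{eq:adjust}, and let $\phi'$ be the function after the chord is added. Convexity gives $\phi'(y')\le\phi(y)+C\mu\beta'\ell^9\Lambda$. Now
\[
\Phi_1(x)=\min_\nu\{\E_\nu\phi+D(\nu\|\mathcal N(x,\Sigma))\}.
\]
Push the optimal $\nu$ forward by the map. The quadratic part of the divergence does not increase, the entropy falls by at most $4\mu n$, and $\frac12\log\det\Sigma$ grows by at most $2$. The total over all chords is at most $N(C\mu\kappa\ell^9\Delta+4\mu n+2)\le\Delta$.
\end{proof}

\begin{lemma}\label{lm:outer}
Outside negligible events:
\begin{itemize}
\item[(a)] at most $88/\alpha$ points are accepted;
\item[(b)] either every cut satisfies $L(x^\star/2)\le0$, or some candidate has $u(\tilde X)\le2\eps/5$.
\end{itemize}
\end{lemma}

\begin{proof}
Initially $\Phi_1(x)\le21\Delta$. We will show that each accepted step lowers $\Phi_1(x)$ by $\alpha\Delta/4$. By induction and Lemma~\ref{lm:hull}, we may therefore assume $\Phi_1(x)\le22\Delta$.

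Then $x$ is within $\sqrt{44\Delta}$ of $K$ in the norm $|\cdot|_\Sigma$. The projections in $\Track$ ensure that $\alpha|\hat b|_\Sigma\le3\alpha\rho Rm_0\lesssim n^{2/3}$. Hence $|z|_\Sigma\le Cn\ell^5$ and $\Phi_0(z)\le n\Delta$.

\emph{The temperature.} By Lemma~\ref{lm:sample}, an attempt uses $\lesssim\kappa^2\beta'^2/\tau+n^C$ evaluations. If $\Phi_0(z)\le100\tau\Delta$, their average expected cost is at most $C\tau\eps$, and the attempt completes with probability at least $1/2$. So some attempt completes, and
\begin{equation}\label{eq:hot}
\tau>1\quad\Longrightarrow\quad\Phi_\tau(z)>50\tau\Delta .
\end{equation}

\emph{The noise.} Consider each attempt as if it ran to completion. Then $\hat g$ has mean $g=\nabla\Phi_\tau(z)$. By (F2), $\hat g-g$ is dominated in the convex order by $\sqrt\tau\,\Sigma^{-1/2}Z$. Exponential moments, Gaussian concentration and \eqref{eq:round} give, for every attempt,
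\[
\sup_{v\in K-K}\ip{\hat g-g}v+|\ip{\hat g-g}z|\le\sqrt\tau\,n\ell^6 .
\]
It follows that $|\ip{\hat g-g}{2y-z}|\le\tau\Delta/4$ whenever $u(y)\le\sqrt\ell\,\Lambda$. This covers accepted points, and also $y=x^\star/2$.

\emph{Proof of (a).} By \eqref{eq:accept}, an accepted $y$ satisfies
\[
\ip g{2y-z}\le-\tau\Delta/2,\qquad2\alpha^2|y-\hat b|_\Sigma^2\le2\alpha n\ell^{15/2}\le\alpha\Delta/4 .
\]
Use convexity, the identity $z-x=\alpha(2y-z)+2\alpha(\hat b-y)$, and the bound $g^\top\Sigma g\le2\Phi_\tau(z)$. These give
\[
\Phi_\tau(z)\le\Phi_\tau(x)+\ip g{z-x}\le\Phi_\tau(x)+\tfrac12\Phi_\tau(z)+\alpha\Delta .
\]
If $\tau\ge2$, this and \eqref{eq:env} imply $\Phi_\tau(z)\le25\tau\Delta$, contradicting \eqref{eq:hot}. So $\tau=1$. By smoothness and convexity at $z$, the new point $x^+$ in \eqref{eq:step} satisfies
\[
\Phi_1(x^+)\le\Phi_1(x)+\ip g{x^+-x}+\tfrac12|x^+-z|_\Sigma^2\le\Phi_1(x)-\alpha\Delta/4 .
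\]
Since $\Phi_1\ge0$, there are at most $88/\alpha$ such steps.

\emph{Proof of (b).} By Lemma~\ref{lm:hull} and \eqref{eq:env}, $\Phi_\tau(x^\star)\le\tau\Delta$. Convexity then gives
\[
L(x^\star/2)\le\tfrac94\Delta-\Phi_\tau(z)/\tau .
\]
If the right side is positive, then $\tau=1$ by \eqref{eq:hot}, and $\Phi_0(z)\le3\Delta$. By (F3), $\phi(\tilde X)\le4\Delta$, which gives $u(\tilde X)\le2\eps/5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stage}]
A \emph{trial} consists of the rounding procedure, guarded by its cost bound, followed by $\Track(m_0)$. By Propositions~\ref{prop:round} and~\ref{prop:track}, with probability at least $1/2$ the rounding succeeds, no negligible event occurs, and the progress is at least $m_0/2$.

Suppose, on this event, that every cut has $L(x^\star/2)\le0$. Then $H(x^\star/2)\le\En$ throughout, and $\Psi\ge-2\En/\rho$ by Lemma~\ref{lm:pot}(e). The progress is then at most
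\[
4\En/\rho+88/\alpha<m_0/2,
\]
a contradiction. By Lemma~\ref{lm:outer}(b), some candidate has $u\le2\eps/5$.

Run $\ell$ independent trials, and map the candidates into $\cX$ by $x\mapsto x/\pi(x)$. Estimate each value to within $\eps/4$ using $C\ell/\eps^2$ queries, guarded with budget $\ell^2/\eps$. Return the best uninterrupted candidate. It is an $\eps$-minimizer except with probability $e^{-c\ell}$.

Every query after the estimation of $f_0$ is guarded. Whether or not a trial succeeds, the total cost is therefore at most a constant times the sum of the budgets, except with probability $e^{-c\ell}$. There are at most $m_0/m$ calls of $\Track(m)$ per trial. The sum is thus
\[
\lesssim\frac{n^3}\Lambda+\frac{m_0\rho n^2}\Lambda+\frac{m_0\kappa^2n^2}\eps+n^C
\lesssim\frac{n^3/\kappa+\kappa^2n^{7/3}}\eps+n^C
\lesssim\frac{n^{25/9}}\eps+n^C .\qedhere
\]
\end{proof}

\section{Concluding remarks}

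Queries near the optimum are cheap in regret but poor in information. We have shown that much of the information needed to use them well can be obtained higher up, where the Gaussian width of a sublevel set limits the number of cuts that matter. The argument uses one fixed function at two heights, and it does not extend to adversarial losses.

Our bound falls short of the lower bound of \cite{RH} by a factor $n^{1/18}$. The loss has a single source: each of the $n^{1/3}$ cuts is measured accurately enough to be trusted on its own. If their errors could be averaged, so that all of them together cost as much as one, the same balance would give $n^{4/3}\sqrt T$. We have not been able to do this. We have also made no attempt to reduce the logarithmic factors or the additive term, both of which are large, and our sampler relies on the noise being Gaussian.

\appendices

\section{Miscellaneous proofs}\label{app:misc}

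\subsection{Proof of Lemma~\ref{lm:sample}}

Take coordinates with $\Sigma=I$ and $y_0=0$, and write $U^\circ=\min U$. Let $k=n\ell^2$ and $s=k/(\beta^2+n^{C'})$. At a point $y$, evaluate at $y\pm Z_i$ for $i\le k$, with results $Y_i^\pm$, and form
\[
\nabla V(y)+\frac\beta{2k}\sum_i(Y_i^+-Y_i^-)Z_i=g+g' .
\]
Here $g'$ collects the unit-variance noises, and $g$ is an unbiased subgradient of $U$.

Given the $Z_i$, the vector $g'$ is Gaussian. Its covariance is at most $\beta^2I/k$ except with probability $e^{-ck}$, which may be ignored over the whole run. By adding Gaussian noise, we can therefore realize the update
\[
y\leftarrow y-sg+\sqrt{2s}\,Z',
\]
with $Z'$ independent of $(y,g)$.

We have $(u(y+Z)-u(y-Z))^2\le n^C\|Z\|(u(y+Z)+u(y-Z))$, and the remaining noise has variance at most $u$. Truncating at $\|Z\|=n$ gives
\[
\E\|g\|^2\le n^C\big(1+\|y\|^2+\beta^2F_I(y)\big)\le n^C(1+\beta)(1+U(y)-U^\circ).
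\]
Taking $C'$ large, we get $s\E\|g\|^2\le\zeta(1+U(y)-U^\circ)$, where $\zeta$ is any prescribed negative power of $n$.

A \emph{pass} adds $\sqrt{2s}Z'$ to its input, makes $\lceil4/(\lambda s)\rceil$ updates, and outputs one of the points at which an update was made, chosen uniformly. We chain $\ell$ passes. Expanding $\|y-y^\circ\|^2$ along a pass gives
\[
\E U(y_{\rm out})-U^\circ\le\tfrac\lambda6\E\|y_{\rm in}-y^\circ\|^2+3n .
\]
Together with strong convexity, this proves the bound on $\E U(\tilde y)$.

For convergence we follow \cite{DMM}. Let $\nu$ be the target law. If $y=x+\sqrt{2s}Z'$, the evolution inequality for the heat flow states that
\[
2s\big(h(\nu)-h(y)\big)\le W_2^2(x,\nu)-W_2^2(y,\nu).
\]
For $x^+=y-sg$, convexity gives
\[
2s\big(\E U(y)-\E_\nu U\big)\le W_2^2(y,\nu)-W_2^2(x^+,\nu)+s^2\E\|g\|^2 .
\]
The left sides add up to $2sD(y\|\nu)$. Summing over a pass and using (F1),
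\[
D(y_{\rm out}\|\nu)\le\tfrac\lambda8W_2^2(y_{\rm in},\nu)+\zeta n^C\le\tfrac14D(y_{\rm in}\|\nu)+\zeta n^C .
\]
The first pass ends with polynomial divergence, so the last ends with divergence at most $\zeta n^C$. Pinsker's inequality completes the proof.

\subsection{Proof of Lemma~\ref{lm:sgd}}

Take $N$ steps of size $s=c\theta/V$, and apply the pathwise regret bound of projected gradient descent. The part of the noise term that depends on the comparator is at most $D$ times the norm of a martingale average. This gives
\[
\E\Reg\le\frac{2D^2}{sN}+Cs(V+\E\Reg)+2c\theta+CD\sqrt{(V+\E\Reg)/N}.
\]
Now take $N$ to be a large multiple of $1+D^2V/\theta^2$.

\subsection{Proof of Lemma~\ref{lm:order}}

For a Brownian motion $\omega$, write $\Theta(\omega_1)=\E\Theta+\int_0^1M_s\,d\omega_s$, where $M_s=\E[\nabla\Theta(\omega_1)|\omega_s]$. Then $dM_s=\sum_iA_i\,d\omega^i_s$, with
\[
A_i=\E[\nabla\Theta(\omega_1)(\omega_1^i-\omega^i_s)|\omega_s]/(1-s).
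\]
Bessel's inequality gives $\sum_iA_i^2\preceq2I$ for $s\le1/2$. Hence $e^{-\theta^2s}\tr e^{\theta(M_s-J)}$ is a supermartingale for every real $\theta$. Let $\varsigma$ be the first time at which $\|M_s-J\|=a:=5\sqrt{t\ell}$, capped at $t$. It follows that $\Pr(\varsigma<t)\le2ne^{-6\ell}$.

With an independent Brownian motion $\omega'$, put $X_s=\E\Theta+\int_0^sM\,d\omega+a\omega'_s$. Before $\varsigma$, its covariance rate is $M_s^2+a^2I\succeq J^2/2$. The function $\psi(s,x)=\E\varphi(x+\sqrt{(t-s)/2}\,JZ)$ is convex in $x$. By It\^o's formula, after smoothing $\varphi$ if necessary, $\psi(s,X_s)$ is a submartingale up to $\varsigma$. So
\[
\psi(0,X_0)\le\E\varphi(X_\varsigma)+L\sqrt n\Pr(\varsigma<t).
\]
Finally, $X_\varsigma$ is a conditional expectation of $\Theta(\omega_1)+a\omega'_t$, and Jensen's inequality applies.

\subsection{Proof of Lemma~\ref{lm:pot}}

(a) Let $\chi_a(z)=\E[BX|Z=z]$. Its Jacobian is $\rho\Cov(BX|z)$, which lies between $0$ and $I$ by (F1) and has mean $J(a)$. Shifting $Ba$ by $v$ has the same effect as shifting $z$ by $v$. Differentiating the log-partition function gives the formulas for $G$. The Lipschitz bound follows from Bessel's inequality,
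\begin{equation}\label{eq:bessel}
\|\E[\chi(Z)Z^\top]\|_F^2\le\Var\chi(Z).
\end{equation}

(b) For any joint law, put $\chi(Z)=\E[BX|Z]$. The Gibbs principle at $a^*$ and (F1) give
\[
\Val(Z,X)-\tfrac12\|\E X-a^*\|_B^2\le\Psi-\tfrac12\E\|\chi-\chi_{a^*}\|^2 .
\]
Since $\E\chi_{a^*}=Ba^*$, this reads
\begin{equation}\label{eq:strong}
\Var(\chi-\chi_{a^*})\le2(\Psi-\Val(Z,X)).
\end{equation}
A sample at $a$ has value at least $G(a)$, and \eqref{eq:bessel} finishes the proof.

(c) Raising $H$ lowers every value. By rotation invariance, it remains to treat $B_s=e^{-sA}B$ with $A\succeq0$. Because $H$ is finite,
\[
\hat G(b)=\min_a\{G(a)+\tfrac12\|b-a\|_B^2\},
\]
attained at the unique $a$ with $b(a)=b$. By the envelope theorem,
\[
\tfrac{d}{ds}\hat G(b)=-\tr(AJ)+\tr(A\Cov(B_sX))-\tr A/\rho .
\]
The Gaussian Poincar\'e inequality gives $\Cov(B_sX)\preceq\E(\nabla\chi_a)^2+J/\rho\preceq J+I/\rho$. So the derivative is nonpositive.

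(d) Since $\|\rho B\|\le1$, \eqref{eq:round} and Gaussian concentration show that $\sup_{k\in K}\ip Z{\rho B(k-x^*)}\le\En/2$ except with probability $e^{-c\ell^4}$. On this event, \eqref{eq:gauge} gives $\ip Z{\rho B(X-x^*)}\le(\En+H(X))/2$. Off the event, bound the same quantity by
\[
\rho\|Z\|^2+\tfrac\rho4\|X-\E X\|_B^2+\|Z\|\,\|\E X-x^*\| .
\]
Using \eqref{eq:gauge} again, we get, for every joint law,
\begin{equation}\label{eq:width}
\rho\,\E\ip Z{BX}\le\En+\tfrac23\E H(X)+\tfrac\rho4\Var(BX).
\end{equation}
Also $h(\rho BX|Z)\le n\log(C+C\E\|X\|)\le\En+\E H(X)/12$. Therefore
\[
\rho\big[\Val(Z,X)-\tfrac12\|\E X-a\|_B^2\big]\le2\En-\tfrac14\E H(X)-\tfrac\rho4\E\|X-a\|_B^2 .
\]
All claims follow from this, \eqref{eq:width} and Jensen's inequality. We also obtain $\E H(X)\le C\rho L$ for a sample at $a$.

(e) For the first claim, take $X\sim\mathcal N(y,e^{-4\ell}I)$. For the second, \eqref{eq:width} shows that every joint law has
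\[
\E U_Z(X)\ge-\En+\tfrac13\E H(X)+\tfrac\rho4\E\|X-a\|_B^2 ,
\]
whereas $\E\min U_Z\le C\rho L$ by the proof of (d). Apply this first to the minimizer of $U_Z$, and then to the point $\tilde y$ of Lemma~\ref{lm:sample}, with $y_0=a$ and $\lambda=1/\rho$. We obtain $\E H(\tilde y)\le C\rho L$. So an evaluation costs at most $C\rho L/\beta$ on average.

(f) Consider the intermediate state $(H,B')$, whose potential is at most $\Psi$. In it, $X'$ has value at least $G'(a')$. The contraction $A=B'B^{-1}$ differs from $I$ by at most $N$ in nuclear norm, and $\log\det A^{-1}\le2N$. So $X$ has value at least
\[
G(a)-\tr((I-A)J(a))-2N/\rho\ge G(a)-2N .
\]
Applying \eqref{eq:strong} to both laws bounds the variance of the difference of the conditional means. The conditional variances add at most $C(\tr J(a)+\tr J'(a'))/\rho$. By (d) and $\En\le\rho^2$, this is within the stated bound.

\section{Lemma on the search for flat directions}\label{app:power}

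We prove Lemma~\ref{lm:search}, working in local coordinates.

\emph{Matrix--vector products.} For $\|v\|\le\delta$, choose $j$ uniformly and draw samples at $a_j+v$ and $a_j$ with the same $Z$. Repeat this $\delta^{-2}$ times. Let $p^+$ and $p^-$ be the two averages, and put $\Upsilon(v)=p^+-p^-$.

In a live call satisfying \eqref{eq:asc}, Lemma~\ref{lm:pot}(d) and its proof give $\E u(p^\pm)\le C\ell^7\Lambda$. They also show that the variance of a sample given $(j,Z)$ is on average $\lesssim n^{-1/3}$. Hence, by Lemma~\ref{lm:pot}(a),
\begin{equation}\label{eq:mv1}
\E\|\Upsilon(v)-\bar Jv\|^2\le C\delta^4 .
\end{equation}
For two inputs $v,v'$ of norm at most $\delta$, use the same $j$, $Z$ and $p^-$, and couple the other samples by (F4). Then
\begin{equation}\label{eq:mv2}
\E\|\Upsilon(v)-\Upsilon(v')-\bar J(v-v')\|^2\le C\delta^2\|v-v'\|^2 .
\end{equation}

\emph{One attempt.} Put
\[
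P=I-\bar J+\tilde W,\qquad A=I-P/2\succeq0,\qquad\theta=\eta_m-3\gamma,\qquad\lambda_0=1-\theta/2-\gamma/8 .
\]
Start from $v_0=\delta Z/n$ and iterate
\[
v_{t+1}=\big(v_t+\Upsilon(v_t)-\tilde Wv_t\big)/(2\lambda_0)
\]
for at most $t_1=C\ell/\gamma$ steps. At the first exit from the ball of radius $\delta$, output the normalized iterate $v$.

We claim that if $P\not\succeq\theta I$, then with probability at least $1/3$ the attempt outputs $v$ with $v^\top Pv\le\theta+\gamma/2$.

In this case the top eigenvalue $\lambda$ of $A$ is at least $\lambda_0+\gamma/8$. Run a coupled copy $v'_t$, started from the reflection of $v_0$ along the top eigenvector. With probability at least $0.99$, $\|v_0-v_0'\|\ge c\delta/n$. Let $\delta'=1/(10t_1)$. By \eqref{eq:mv1}, \eqref{eq:mv2} and Chebyshev's inequality, the following hold while the iterates involved are in the ball, except with probability $Ct_1^3\delta^2\le C\ell^{-6}$:
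\[
\|\lambda_0v_{t+1}-Av_t\|\le\delta'\delta,\qquad\|\lambda_0(v_{t+1}-v'_{t+1})-A(v_t-v_t')\|\le\delta'\|v_t-v_t'\| .
\]
The second bound gives
\[
\|v_t-v_t'\|\ge\lambda_0^{-t}\big(2\lambda^t-(\lambda+\delta')^t\big)\|v_0-v_0'\|\ge\tfrac12(\lambda/\lambda_0)^t\|v_0-v_0'\| .
\]
So one of the copies exits by time $t_1$. They have the same law, so each exits with probability at least $0.45$.

At an exit, the first bound gives $\|Av_t\|\ge(\lambda_0-\delta')\delta\ge(\lambda_0-\delta')\|v_t\|$. Since $A\succeq0$, the Rayleigh quotient of $Av_t$ is at least $\|Av_t\|/\|v_t\|$. That of $v_{t+1}$ is therefore at least $\lambda_0-C\delta'$. This proves the claim.

\emph{Verification.} Estimate $v^\top Pv$ by the median of $C\ell$ copies of $1-\ip v{\Upsilon(\delta v)}/\delta+v^\top\tilde Wv$. By \eqref{eq:mv1}, outside a negligible event we can keep $v$ if $v^\top Pv\le\theta+\gamma/2$ and discard it if $v^\top Pv>\theta+\gamma$.

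If $v$ is kept, compute $\Upsilon(\delta v)=p^+-p^-$ once more. Return this chord if $d=(p^+-p^-)/\delta$ is within $2\sqrt\eta$ of $v$ and both endpoints pass the test $u\le\ell^9\Lambda$. These checks enforce \eqref{eq:chord} in any state. Under the hypotheses of the lemma, $\|\bar Jv-v\|\le\sqrt\eta$, so they succeed with probability at least $1/2$ by \eqref{eq:mv1} and Markov's inequality.

Make $\ell$ attempts, and stop if none returns a chord. A returned chord satisfies (ii). If (i) is false, each attempt returns a chord with probability at least $1/7$, so stopping is a negligible event.

\begin{thebibliography}{99}
\bibitem{NY} A. S. Nemirovski and D. B. Yudin, \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{RR} M. Raginsky and A. Rakhlin, ``Information-based complexity, feedback and dynamics in convex programming,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
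\bibitem{FKM} A. Flaxman, A. Kalai, and H. B. McMahan, ``Online convex optimization in the bandit setting: gradient descent without a gradient,'' in \emph{SODA}, 2005.
\bibitem{AFHKR} A. Agarwal, D. Foster, D. Hsu, S. Kakade, and A. Rakhlin, ``Stochastic convex optimization with bandit feedback,'' \emph{SIAM J. Optim.}, vol. 23, 2013.
\bibitem{LG} T. Lattimore and A. Gy\"orgy, ``A second-order method for stochastic bandit convex optimisation,'' in \emph{COLT}, 2023.
\bibitem{FHLM} H. Fokkema, D. van der Hoeven, T. Lattimore, and J. Mayo, ``Online Newton method for bandit convex optimisation,'' in \emph{COLT}, 2024.
\bibitem{BJLR} A. Bakhtiari, K. Jamieson, T. Lattimore, and L. Ratliff, ``Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret,'' arXiv:2611.33531, 2026.
\bibitem{BLE} S. Bubeck, Y. T. Lee, and R. Eldan, ``Kernel-based methods for bandit convex optimization,'' in \emph{STOC}, 2017.
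\bibitem{DHK} V. Dani, T. Hayes, and S. Kakade, ``Stochastic linear optimization under bandit feedback,'' in \emph{COLT}, 2008.
\bibitem{RH} N. Rajaraman and Y. Han, ``The price of hidden curvature: improved lower bounds for bandit convex optimization,'' arXiv:2607.18652, 2026.
\bibitem{Lan} G. Lan, ``Bundle-level type methods uniformly optimal for smooth and nonsmooth convex optimization,'' \emph{Math. Program.}, vol. 149, 2015.
\bibitem{BKLLS} S. Bubeck, B. Klartag, Y. T. Lee, Y. Li, and M. Sellke, ``Chasing nested convex bodies nearly optimally,'' arXiv:1811.00999, 2018.
\bibitem{ALST} J. Abernethy, C. Lee, A. Sinha, and A. Tewari, ``Online linear optimization via smoothing,'' in \emph{COLT}, 2014.
\bibitem{BK} P. Bizeul and B. Klartag, ``Distances between non-symmetric convex bodies: optimal bounds up to polylog,'' arXiv:2510.20511.
\bibitem{Biz} P. Bizeul, ``Optimal $MM^*$ bounds for convex bodies,'' arXiv:2607.29458, 2026.
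\bibitem{PP} G. Paouris and R. Pathak, ``Optimal mean width and metric entropy estimates for convex bodies,'' arXiv:2607.29522, 2026.
\bibitem{EL} R. Eldan and J. Lehec, ``Bounding the norm of a log-concave vector via thin-shell estimates,'' in \emph{Geometric Aspects of Functional Analysis}. Springer, 2014.
\bibitem{DMM} A. Durmus, S. Majewski, and B. Miasojedow, ``Analysis of Langevin Monte Carlo via convex optimization,'' \emph{J. Mach. Learn. Res.}, vol. 20, 2019.
\bibitem{JZ} R. Johnson and T. Zhang, ``Accelerating stochastic gradient descent using predictive variance reduction,'' in \emph{NIPS}, 2013.
\bibitem{JGNKJ} C. Jin, R. Ge, P. Netrapalli, S. Kakade, and M. Jordan, ``How to escape saddle points efficiently,'' in \emph{ICML}, 2017.
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{Har} G. Harg\'e, ``A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces,'' \emph{Probab. Theory Related Fields}, vol. 130, 2004.
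\end{thebibliography}
\end{document}
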